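\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Minimal entropy]{Minimal entropy of surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We determine, for every prime $p$, the least positive entropy of an automorphism of a K3, rational or abelian surface in characteristic $p$. In particular, Lehmer's number is the dynamical degree of a K3 automorphism in every characteristic, including the open cases $2$, $3$ and $7$. For abelian surfaces the minimum takes three values according to $p$. For Enriques surfaces we find it for all but finitely many $p$.
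\end{abstract}

\maketitle

\section*{Introduction}
Let $f$ be an automorphism of a smooth projective surface over an algebraically closed field. Its dynamical degree $\lambda(f)$ is the spectral radius of $f^*$ on the N\'eron--Severi group, and $\log\lambda(f)$ is its entropy. If $\lambda(f)>1$, then $\lambda(f)$ is a reciprocal quadratic unit or a Salem number. We will meet the following Salem numbers; the first one is Lehmer's number.
$$
\begin{array}{l|l}
\lambda_{10}=1.17628\ldots & x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1\\
\lambda_6=1.40126\ldots & x^6-x^4-x^3-x^2+1\\
\mu=1.55603\ldots & x^6-x^5-x^4+x^3-x^2-x+1\\
\tau_8=1.58234\ldots & x^6-x^4-2x^3-x^2+1\\
\lambda_4=1.72208\ldots & x^4-x^3-x^2-x+1
\end{array}
$$

Positive entropy only occurs on surfaces birational to rational, K3, abelian or Enriques surfaces. Over $\IC$ the least dynamical degrees $>1$ in these classes are $\lambda_{10}$, $\lambda_{10}$, $\lambda_4$ and $\tau_8$ respectively \cite{BK,Mc1,Mc2,Mc3,OY}. If all characteristics are allowed at once, the minima are $\lambda_{10}$, $\lambda_{10}$, $\lambda_6$ and $\lambda_{10}$, as shown by Martin and Mezzedimi in \cite[Theorem 1.4]{MM}. In \cite[Remark 1.5]{MM} they raise the problem of finding the minimum in a fixed characteristic $p$. Brandhorst and Elkies \cite{BE} computed equations for McMullen's K3 surface, and Lehmer's number is known to occur on K3 surfaces for $p\neq 2,3,7$. These three primes are listed as open in \cite{MM}. The value $\lambda_6$ is realized on abelian surfaces for a set of primes of positive density in \cite[\S 5]{MM}, and $\lambda_{10}$ is realized on an Enriques surface in characteristic $2$ in \cite{MMV}.

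For a class $\Gamma$ of surfaces we denote by $\lambda_\Gamma(p)$ the least dynamical degree $>1$ of an automorphism of a surface of class $\Gamma$ in characteristic $p$. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be any prime number.
\begin{itemize}
\item For K3 surfaces, $\lambda_{\rm K3}(p)=\lambda_{10}$.
\item For rational surfaces, $\lambda_{\rm rat}(p)=\lambda_{10}$.
\item For abelian surfaces, put $q_0=x^4+x+1$ and $q_1=x^4+x^2+x+1$. Then
$$
\lambda_{\rm ab}(p)=
\begin{cases}
\lambda_6 & \text{if $q_0$ has no root in $\IQ_p$,}\\
\mu & \text{if $q_0$ has a root in $\IQ_p$ and $q_1$ has none,}\\
\lambda_4 & \text{if both have a root in $\IQ_p$.}
\end{cases}
$$
\end{itemize}
All these minima are attained over $\overline{\IF}_p$.
\end{theorem}

In the first two items the lower bound is part of \cite[Theorem 1.4]{MM}, so the point is existence. This is proved in Theorems \ref{super}, \ref{finite} and \ref{rat}, and the third item is Theorem \ref{ab}. The proofs use no computer calculation and do not depend on the equations of \cite{BE}. For Enriques surfaces our result is only partial: Proposition \ref{enr} gives $\lambda_{\rm Enr}(p)=\tau_8$ outside a finite set of primes, which we do not determine.

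Building K3 automorphisms by twisting and gluing lattices is McMullen's method \cite{Mc2,Mc3}. It was carried over to supersingular surfaces by Brandhorst and Gonz\'alez-Alonso \cite{BG}, and the principle that a large twist forces an invariant chamber appears in \cite{Br}. Here we find twists of Lehmer's lattice, available at each prime, for which this is a consequence of the inequality between arithmetic and geometric means. For the primes which are nonzero squares modulo $7$, among them $p=2$, we reduce a complex surface instead. A non-symplectic automorphism of order seven then provides a model with good reduction and prevents the Picard lattice from growing.

The paper is organized as follows. In section 1 we construct the lattices, and in section 2 we show that their isometries preserve a chamber.

In section 3 we obtain supersingular K3 surfaces for $p=7$ and for $p\equiv 3,5,6 \pmod 7$, and in section 4 we treat the other primes.

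Sections 5, 6 and 7 deal with rational, abelian and Enriques surfaces respectively.

\section{The lattices}
Root lattices are negative definite, a root is a vector of square $-2$, and $U$ is the hyperbolic plane. The discriminant group of a lattice $N$ is $A_N=N^\vee/N$. Recall from \cite{Ni} that an anti-isometry between orthogonal summands of $A_{N_1}$ and $A_{N_2}$ defines an overlattice of $N_1\oplus N_2$, called a gluing. Both $N_i$ are primitive in it, and its discriminant group is the sum of the remaining summands. A pair of isometries of $N_1,N_2$ which is compatible with the anti-isometry extends to the gluing. All our discriminant groups have odd order, so gluings of even lattices are even.

Let $A$ be a nondegenerate quadratic space of dimension $2\sigma$ over $\IF_p$, with $p$ odd, and let $\varphi$ be the Frobenius map of $A\otimes\overline{\IF}_p$. A totally isotropic subspace $\mathcal K\subset A\otimes\overline{\IF}_p$ of dimension $\sigma$ is \emph{strictly characteristic} if $\dim(\mathcal K+\varphi\mathcal K)=\sigma+1$ and the spaces $\varphi^i\mathcal K$ span $A\otimes\overline{\IF}_p$.

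By a \emph{Hermitian field} we mean a field $F=\IF_p(z)$ of order $q^2$, where $q=p^\sigma$ is odd and $z^q=z^{-1}$, with a nondegenerate symmetric form $F\times F\to\IQ/\IZ$ which is invariant under multiplication by $z$.

\begin{lemma}\label{herm}
The form of a Hermitian field is determined by $(F,z)$ up to an isometry commuting with $z$. Its Gauss sum is $-q$, and $z$ preserves a strictly characteristic subspace of $F\otimes\overline{\IF}_p$.
\end{lemma}
\begin{proof}
By invariance the adjoint of multiplication by $s\in F$ is multiplication by $s^q$. Hence the form is $\frac1p\Tr_{F/\IF_p}(cuv^q)$, and $c\in\IF_q^*$ by symmetry. The norm $F^*\to\IF_q^*$ is onto with fibers of order $q+1$. This gives uniqueness, and shows that the Gauss sum is $1-(q+1)$.

The eigenlines $\ell_i$ of $z$, with eigenvalues $z^{p^i}$ for $i\in\IZ/2\sigma$, are permuted cyclically by $\varphi$, and $\ell_i\perp\ell_j$ unless $j=i+\sigma$. So $\ell_0+\dots+\ell_{\sigma-1}$ is strictly characteristic.
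\end{proof}

Let $S(x)$ be the minimal polynomial of $\lambda_{10}$, let $\calO=\IZ[x]/(S)$ with the involution $\bar x=x^{-1}$, and put $y=x+x^{-1}$. The minimal polynomial of $y$ is
$$R(y)=y^5+y^4-5y^3-5y^2+4y+3=(y+1)(y^2-1)(y^2-4)-1 .$$
It has discriminant $36497$ and roots
$$y_1\approx-1.887,\quad y_2\approx-1.469,\quad y_3\approx-0.585,\quad y_4\approx0.914,\quad y_5\approx 2.026.$$
We put $\pi=y^2-3y-2$ and $\Psi=y^3-y^2-2y+1$; the latter is the minimal polynomial of $\xi+\xi^{-1}$ for a primitive $14$th root of unity $\xi$. Division gives
\begin{equation}\label{rem}
R\equiv y+2 \bmod (y^2+y-1),\quad R\equiv 7(16y+9)\bmod \pi,\quad R\equiv 4-3y^2\bmod\Psi .
\end{equation}
From this and from $R(-1)=-1$, $R(0)=3$ we get the absolute norms, from $\IQ(y)$ to $\IQ$, in the next table.
$$
\begin{array}{c|c|cccc}
 & |\Nm| & y_1&y_2&y_3&y_4\\ \hline
y+1 & 1 & -&-&+&+\\
y^2+y-1 & 1 & +&-&-&+\\
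y & 3 & -&-&-&+\\
\pi & 49 & +&+&+&-\\
\Psi & 13 & -&-&+&-
\end{array}
$$

\begin{lemma}\label{fields}
We have
$$\calO/(y)=\IF_{3^2},\quad \calO/(3/y)=\IF_{3^8},\quad \calO/(\pi)=\IF_{7^4},\quad \calO/(\Psi)=\IF_{13^2},$$
and $x\mapsto x^{-1}$ induces the automorphism of order two of each of these fields.
\end{lemma}
\begin{proof}
Modulo $3$ we have $R=y(y^4+y^3+y^2+y+1)$, with irreducible factors. Together with \eqref{rem}, this shows that the corresponding quotients of $\IZ[y]$ are $\IF_3$, $\IF_{3^4}$, $\IF_7[y]/(\pi)=\IF_{7^2}$ and $\IF_{13}$, where $y=6$ in the last one. The norm of $y^2-4$ to the prime field is $2,2,3,6$ respectively. It is never a square, so $x^2-yx+1$ is irreducible in each case.
\end{proof}

For $0\ne a\in\IZ[y]$ let $L(a)$ be $\calO$ with the form
$$u\cdot v=\Tr_{\IQ(x)/\IQ}\big(a\,u\bar v/R'(y)\big).$$
This is an even lattice with dual $(a(x-x^{-1}))^{-1}\calO$, and multiplication by $x$ is an isometry (see \cite[\S 5]{Mc3} or \cite[\S 3.1]{MM}). Since $R(\pm2)=-1$, the element $x-x^{-1}$ is a unit, so $A_{L(a)}\cong\calO/(a)$. The space $L(a)\otimes\IR$ is the orthogonal sum of the five planes on which $y$ acts as $y_i$. The fifth has signature $(1,1)$, and the others are definite with the sign of $a(y_i)R'(y_i)$. Thus $L(a)$ has signature $(1,9)$ if $a$ has signs $(-,+,-,+)$ at $y_1,\dots,y_4$. By the table this holds for
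$$a_3=3(y+1)(y^2+y-1),\qquad a_7=-(y+1)(y^2+y-1)\,y\,\pi,$$
$$a_{13}=-(y^2+y-1)\,y\,\Psi,$$
whose absolute norms are $243$, $147$ and $39$.

Let $\iota$ be the diagram automorphism of $A_2$, and let $g(k_1,k_2)=(\iota k_2,k_1)$ on $A_2^{\oplus2}$. Then $g$ permutes the simple roots, and $g^2=-1$ on the discriminant group, which is therefore the Hermitian field $\calO/(y)$. By Lemma \ref{herm} we can glue $L(a_p)$ and $A_2^{\oplus 2}$ along this field. For $p=3,7,13$ we obtain an even lattice $P_p$ of signature $(1,13)$, with an isometry extending $x\oplus g$, whose discriminant group is the Hermitian field $\IF_{3^8}$, $\IF_{7^4}$, $\IF_{13^2}$ respectively.

Let $K$ be the lattice with Gram matrix $\left(\begin{smallmatrix}-2&1\\1&-4\end{smallmatrix}\right)$. We equip it with minus the reflection in its pair of roots. This isometry fixes the roots and acts as $-1$ on $A_K=\IZ/7$. On $E_8$ we take the identity. We define the following lattices with isometry:
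$$N_0=P_{13}\oplus K,\qquad N_p=P_p\oplus E_8\quad (p=3,7,13).$$

We also need cyclotomic lattices. Put $\eta=\xi+\xi^{-1}$. The ring $\IZ[\eta]$ is principal, has discriminant $49$ and has units with all possible signs. For $0\neq b\in\IZ[\eta]$ let $M(b)$ be $\IZ[\xi]$ with the even form $\Tr_{\IQ(\xi)/\IQ}(b\,u\bar v/\Psi'(\eta))$ and the isometry $\xi$. We only consider elements $b$ with
$$(b)=(4-3\eta^2)\,\mathfrak b,$$
where $\mathfrak b$ is either $(1)$, or a prime of $\IZ[\eta]$ not dividing $2\cdot 7\cdot 13$ and inert in $\IZ[\xi]$. Then
$$A_{M(b)}\cong \IZ[\xi]/\big(b(\xi-\xi^{-1})\big)=\IF_{13^2}\oplus\IZ/7\oplus\IZ[\xi]/\mathfrak b .$$
By \eqref{rem} the first summand is $\calO/(\Psi)$, with $\xi$ acting as $x$. On the second one $\xi=-1$, and the third is zero or a Hermitian field.

\begin{lemma}\label{glue}
Let $N',N''$ be even lattices with isometries, such that
$$A_{N'}=\IF_{13^2}\oplus\IZ/7,\qquad A_{N''}=\IF_{13^2}\oplus\IZ/7\oplus D,$$
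where the isometries act as $x$ on $\IF_{13^2}$ and as $-1$ on $\IZ/7$. Let $(s_+,s_-)$ be the signature of $N'\oplus N''$. Assume that $D=0$ and $s_+-s_-\equiv0\pmod 8$, or that $D$ is a Hermitian field and $s_+-s_-\equiv 4\pmod 8$. Then the isometries extend to a gluing of $N'$ and $N''$ with discriminant group $D$.
\end{lemma}
\begin{proof}
We glue along $\IF_{13^2}$ by Lemma \ref{herm}. By Milgram's formula and the same lemma, the remaining plane $(\IZ/7)^2$ has positive Gauss sum. An anisotropic plane has Gauss sum $-7$, so there is an isotropic line. It is the graph of an anti-isometry and is preserved by $-1$.
\end{proof}

Now let $p\equiv3,5,6\pmod 7$ with $p\ne3,13$, and let $\mathfrak b$ be a prime of $\IZ[\eta]$ over $p$. It is inert in $\IZ[\xi]$. Its norm $q$ is $p$ if $p\equiv 6$ and $p^3$ otherwise, so $q\ge41$. We choose the signs of $b$ so that $M(b)$ is negative definite, and we let $N_p$ be the gluing of $N_0$ and $M(b)$ given by Lemma \ref{glue}.

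We denote by $f$ the isometry of any of the lattices $N_0,N_p$. It acts as $x$ on a sublattice $L=L(a)$ and has finite order on $L^\perp$, so its spectral radius is $\lambda_{10}$. Table \ref{tab} collects the invariants.

\begin{table}[ht]
$$
\begin{array}{l|c|c}
\mbox{lattice} & \mbox{signature} & \mbox{discriminant group}\\ \hline
N_0 & (1,15) & \IF_{13^2}\oplus\IZ/7\\
N_3 & (1,21) & \IF_{3^8}\\
N_7 & (1,21) & \IF_{7^4}\\
N_p,\ p\equiv 6 \bmod 7 & (1,21) & \IF_{p^2}\\
N_p,\ p\equiv 3,5 \bmod 7,\ p\neq3 & (1,21) & \IF_{p^6}
\end{array}
$$
\caption{The lattices}\label{tab}
\end{table}

\section{Invariant chambers}
A chamber of a hyperbolic lattice is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the roots.

\begin{lemma}\label{short}
Assume that $M(b)$ is negative definite and let $q$ be the norm of $\mathfrak b$. Let $m\in M(b)^\vee$ be a nonzero vector whose class in $\IZ[\xi]/\mathfrak b$ is zero. Then $-m^2\ge 6\,(q/4459)^{1/3}$. The bound is multiplied by $169^{1/3}$ if the class of $m$ in $\IF_{13^2}$ is zero, and by $(7\cdot169)^{1/3}$ if $m\in M(b)$.
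\end{lemma}
\begin{proof}
The element $\theta=b\,m\bar m/\Psi'(\eta)$ of $\IQ(\eta)$ is totally negative and $m^2=2\Tr\theta$. The inequality of the means gives $-m^2\ge6|\Nm\theta|^{1/3}$. Since $(4-3\eta^2)(\xi-\xi^{-1})m$ is integral,
$$|\Nm\theta|\ge\frac{13q}{169\cdot7\cdot49}=\frac q{4459}.$$
The factors $169$ and $7$ can be dropped when the corresponding classes of $m$ vanish.
\end{proof}

\begin{pro}\label{chamber}
For each lattice $N$ in Table \ref{tab}, the isometry $f$ preserves a chamber.
\end{pro}
\begin{proof}
Let $r\in N$ be a root, and let $u,k,m$ be its projections to $L^\vee$, $(A_2^{\oplus2})^\vee$ and $M(b)^\vee$. We take $m=0$ if $M(b)$ does not occur. Put $i=1$ if $k\notin A_2^{\oplus2}$ and $i=0$ otherwise. Put $j=1$ if $m$ has nonzero class in $\IF_{13^2}$ and $j=0$ otherwise. By construction $u\in y^{-i}\Psi^{-j}\calO$. Moreover $-k^2\ge\frac23 i$, and $-m^2\ge\frac54 j$ by Lemma \ref{short}, because $q\ge41$.

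Suppose that $u=0$. Then $i=j=0$, and Lemma \ref{short} forces $m=0$. So $r$ is a root of $A_2^{\oplus2}\oplus K$ or of $A_2^{\oplus2}\oplus E_8$. It follows that $f$ fixes a vector $w\in L^\perp$ which is orthogonal to no root of $L^\perp$, namely the sum of the positive roots.

Suppose that $u\ne0$, and put $\theta=a\,u\bar u/R'(y)\in\IQ(y)$. The component of $u$ in the plane belonging to $y_n$ has square $2\theta(y_n)\neq0$, and this is negative for $n\le4$. We claim that $\theta(y_5)>0$. Otherwise $\theta$ is totally negative. Since $|\Nm a|\ge39$ and $36497<(25/3)^5$, the inequality of the means then gives
$$-u^2\ \ge\ 10\,|\Nm\theta|^{1/5}\ >\ \frac65\Big(\frac{39}{9^i\,169^j}\Big)^{1/5}.$$
For $(i,j)=(0,0),(1,0),(0,1),(1,1)$ the right hand side is greater than $2.4$, $1.6$, $0.8$, $0.5$ respectively. In every case $-r^2\ge -u^2+\frac23i+\frac54j>2$, a contradiction.

Let $\Pi$ be the plane belonging to $y_5$ and let $v\in\Pi$ be in the positive cone. The eigenvalues of $f$ on $\Pi$ are $\lambda_{10}^{\pm1}$, so the segment from $v$ to $f(v)$ lies in the positive cone of $\Pi$. By the claim, a root outside $L^\perp$ projects to a vector of positive square in $\Pi$, so it is orthogonal to no point of the segment. The hyperplanes of the roots are locally finite in the positive cone. Hence, for small $\epsilon>0$, none of them meets the segment from $v+\epsilon w$ to $f(v+\epsilon w)=f(v)+\epsilon w$. The chamber of $v+\epsilon w$ is therefore invariant.
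\end{proof}

\section{The case $p\equiv 0,3,5,6 \pmod 7$}
The period of a supersingular K3 surface $X$ over $\overline{\IF}_p$, with $p$ odd, is a strictly characteristic subspace of $A_{\Pic(X)}\otimes\overline{\IF}_p$. We use the crystalline Torelli theorem, due to Ogus \cite{Og} for $p\ge5$ and extended to $p=3$ by Bragg and Lieblich \cite[\S 5.1]{BL}.

\begin{theorem}\label{torelli}
Let $p$ be odd, let $N$ be an even lattice of signature $(1,21)$ with $A_N\cong(\IZ/p)^{2\sigma}$, $1\le\sigma\le10$, and let $\mathcal K\subset A_N\otimes\overline{\IF}_p$ be strictly characteristic. Then there are a K3 surface $X$ over $\overline{\IF}_p$ and an isometry $\Pic(X)\cong N$ which takes the period of $X$ to $\mathcal K$. Every isometry of $\Pic(X)$ preserving the period and the ample cone is induced by an automorphism of $X$.
\end{theorem}

\begin{theorem}\label{super}
Let $p=7$ or $p\equiv3,5,6\pmod 7$. There is a supersingular K3 surface over $\overline{\IF}_p$ with an automorphism of dynamical degree $\lambda_{10}$. Its Artin invariant is $4$ for $p=3$, $2$ for $p=7$, $1$ for $p\equiv6\pmod 7$, and $3$ otherwise.
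\end{theorem}
\begin{proof}
The discriminant group of $N_p$, with the action of $f$, is a Hermitian field of characteristic $p$. By Lemma \ref{herm}, $f$ preserves a strictly characteristic subspace $\mathcal K$. Let $X$ be given by Theorem \ref{torelli}. Reflections in roots and $-1$ act on $A_{N_p}$ as $\pm1$, so they preserve $\mathcal K$. We may thus change the isometry $\Pic(X)\cong N_p$ so that the ample cone becomes the chamber of Proposition \ref{chamber}. Then $f$ is induced by an automorphism. The Artin invariant is read from Table \ref{tab}.
\end{proof}

\section{The case $p\equiv 1,2,4 \pmod 7$}
We start from a complex surface. Examples of this kind are due to McMullen \cite{Mc3} and to Brandhorst and Elkies \cite{BE}, and the Weierstrass family below appears in \cite{AST}. We include a proof, since we need to know the Picard lattice and the shape of the equation at the same time.

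\begin{pro}\label{complex}
There is a complex K3 surface $X$ with $\Pic(X)\cong N_0$ which has an automorphism of dynamical degree $\lambda_{10}$ and a Weierstrass equation
$$w^2=z^3+\alpha z+\beta+t^7,\qquad (\alpha,\beta)\in\IC^2\setminus\{0\}.$$
\end{pro}
\begin{proof}
Let $M^+$ and $M^-$ be lattices $M(b)$ with $\mathfrak b=(1)$, of signatures $(2,4)$ and $(0,6)$. We give $M^+$ the Hodge structure whose $(2,0)$-part is an eigenline of $\xi$ in the complexification of the positive definite invariant plane. It has no nonzero integral class of type $(1,1)$, because $\xi$ acts irreducibly over $\IQ$.

By Lemma \ref{glue}, $N_0$ and $M^+$ glue to an even unimodular lattice of signature $(3,19)$, on which $f\oplus\xi$ is a Hodge isometry. Surjectivity of the period map, Proposition \ref{chamber} and the Torelli theorem give a projective K3 surface $X$ with Picard lattice $N_0$, transcendental lattice $M^+$ and an automorphism of dynamical degree $\lambda_{10}$.

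By the same lemma, $M^-$ and $M^+$ glue to an even unimodular lattice $\Lambda$ of signature $(2,10)$, on which $\xi$ acts. The Hodge structure on $U\oplus E_8\oplus\Lambda$ defines a K3 surface with Picard lattice $U\oplus E_8\oplus M^-$ and transcendental lattice $M^+$. A projective K3 surface of Picard number at least $12$ is determined by the Hodge isometry class of its transcendental lattice \cite[Ch.~16, Corollary 3.8]{Hu}, so this surface is again $X$.

Consider the Hodge isometry $\tau=\mathrm{id}_{U\oplus E_8}\oplus\xi^2$, of order $7$. By Lemma \ref{short} every nonzero $m\in M^-$ has $m^2<-2$. So a root of $\Pic(X)$ either lies in $U\oplus E_8$ or projects there to a vector of positive square, and each chamber of $U\oplus E_8$ is contained in a chamber of $\Pic(X)$. We may therefore assume that $U\oplus E_8$ contains an ample class and that a primitive isotropic vector $e\in U$ is nef. Then $\tau$ is an automorphism, and it preserves the elliptic fibration defined by $e$. Since $e^\perp/e\cong E_8\oplus M^-$, there is exactly one reducible fiber, of type ${\rm II}^*$; we place it over $t=\infty$. The lattice $U$ contains an effective class of degree one on the fibers, and its horizontal component is a $\tau$-invariant section.

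Thus $X$ has a minimal equation $w^2=z^3+A(t)z+B(t)$ with $\deg A\le4$ and $\deg B=7$. An elliptic curve has no automorphism of order $7$ fixing the origin, so $\tau$ is not trivial on the base. After translating $t$ we have $\tau(z,w,t)=(c^2z,c^3w,\zeta t)$, where $\zeta$ is a primitive $7$th root of unity and $c^7=1$. The leading term of $B$ gives $c^6=1$, so $c=1$. Hence $A$ and $B$ are polynomials in $t^7$, and rescaling $t$ yields the equation. Minimality at $t=0$ excludes $\alpha=\beta=0$.
\end{proof}

\begin{lemma}\label{rank}
Let $p\equiv1,2,4\pmod7$ and let $X_0$ be a K3 surface over $\overline{\IF}_p$ with an automorphism $\tau$ of order $7$ which is not trivial on $H^0(X_0,\Omega^2)$. Then the Picard number of $X_0$ is at most $16$.
\end{lemma}
\begin{proof}
Let $\zeta\in W=W(\overline{\IF}_p)$ be the root of unity lifting the eigenvalue of $\tau$ on $H^0(X_0,\Omega^2)$. Write $H=H^2_{\rm cris}(X_0/W)=\bigoplus_{i\in\IZ/7}H_i$, where $\tau=\zeta^i$ on $H_i$. The Frobenius is semilinear and commutes with $\tau$, so it maps $H_i$ to $H_{pi}$. As $p$ is a square modulo $7$, the sum $H'=H_3\oplus H_5\oplus H_6$ over the non-squares is a direct summand of the crystal $H$.

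Now $\tau$ acts as $\zeta$ on $H^0(X_0,\Omega^2)$ and as $\zeta^6$ on $H^2(X_0,\calO_{X_0})$. By Mazur's theorem \cite[Theorem 8.26]{BO}, which identifies the Hodge filtration with the one defined by Frobenius, the Hodge slopes of $H'$ are $0,1,\dots,1$. So $H'$ has a Newton slope smaller than $1$, while divisor classes have slope $1$. Hence $\tau$ has a primitive $7$th root of unity as an eigenvalue on the quotient of $H[1/p]$ by the span of $\Pic(X_0)$. Its characteristic polynomial on $H$ has integer coefficients \cite[Theorem 2]{KM}, and so does the one on $\Pic(X_0)$. The quotient therefore has dimension at least $6$.
\end{proof}

\begin{theorem}\label{finite}
Let $p\equiv1,2,4\pmod 7$. There is a K3 surface over $\overline{\IF}_p$, with Picard lattice $N_0$, which has an automorphism of dynamical degree $\lambda_{10}$.
\end{theorem}
\begin{proof}
Let $X$ and its automorphism $f$ be as in Proposition \ref{complex}. We fix an isomorphism $\IC\cong\overline{\IQ}_p$. Then $X$, $f$ and generators of $\Pic(X)$ are defined over a finite extension of $\IQ_p$, which we enlarge when needed. Let $V$ be its ring of integers.

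The cubic $w^2=z^3+\alpha z+\beta$ is smooth or nodal. After an extension it has an equation
$$G(z,w)=w^2+c_1zw+c_3w-z^3-c_2z^2-c_4z-c_6=0,\qquad c_i\in V,$$
whose reduction is smooth or nodal. In the smooth case this is semistable reduction, and in the nodal case we take $w^2+zw=z^3$. After rescaling $t$, the surface $X$ is given by $G(z,w)=t^7$. This equation defines a Weierstrass surface over $\IP^1_V$, whose chart at $s=1/t=0$ is
$$w^2+c_1s^2zw+c_3s^6w=z^3+c_2s^4z^2+c_4s^8z+c_6s^{12}+s^5 .$$
By Tate's algorithm both fibers over $V$ have a singularity of type $E_8$ at $s=0$. Since $p\neq7$, the only other possible singularity is a point of type $A_6$ at $t=0$, over a node of $G=0$. So both fibers are K3 surfaces with rational double points. By \cite{Ar}, after an extension there is a simultaneous resolution $\mathcal X$. It is a smooth proper algebraic space over $V$ with generic fiber $X$, and its geometric special fiber $X_0$ is a K3 surface.

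The map $t\mapsto\zeta t$ is an automorphism of $X_0$ which multiplies the two-form $dz\wedge dt/G_w$ by $\zeta$. By Lemma \ref{rank} the injective specialization map $\Pic(X)\to\Pic(X_0)$ has finite cokernel. For $\ell\ne p$ both groups, tensored with $\IZ_\ell$, are primitive in $H^2(X,\IZ_\ell(1))\cong H^2(X_0,\IZ_\ell(1))$, so the index is a power of $p$. Its square divides $|A_{N_0}|=7\cdot13^2$, and $p\neq13$. Hence $\Pic(X_0)=\Pic(X)$.

An ample class on $X_0$ therefore lifts to a line bundle on $\mathcal X$, which is relatively ample. So $\mathcal X$ is projective, and the ample cones of $X$ and $X_0$ are the same chamber of $N_0$. In particular, if $h$ is ample on $X$, then both $h$ and $f^*h$ specialize to ample classes. Since $X_0$ is not ruled, \cite[Theorem 2]{MaMu} shows that $f$ specializes to an automorphism of $X_0$. It acts on $N_0$ in the same way as $f$.
\end{proof}

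\section{Rational surfaces}
We use quadratic transformations preserving a cuspidal cubic, as in \cite{Mc1,Di}. What has to be checked is that the ten points involved can be kept distinct in every characteristic. The cubic is chosen so that characteristic $3$ is no exception.

\begin{lemma}\label{delta}
The polynomial $S$ has a root $\delta\in\overline{\IF}_p$ of multiplicative order greater than $7$. For such a root, $c(\delta)=\delta^3+\delta^2-1$ is different from $0$ and from $\delta,\delta^2,\dots,\delta^{10}$.
\end{lemma}
\begin{proof}
Choose a root $y\neq0$ of $R$ in $\overline{\IF}_p$, and $\delta$ with $\delta+\delta^{-1}=y$. Since $R(\pm1)=R(\pm2)=-1$, the order of $\delta$ is not $1,2,3,4$ or $6$. Order $5$ would give $y=-2$ by \eqref{rem}. Order $7$ is excluded by
$$R\equiv-y(y+2)\bmod (y^3+y^2-2y-1).$$

The equation $(\delta-1)S(\delta)=0$ reads
\begin{equation}\label{close}
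c(\delta)=-\delta^8(\delta^3-\delta-1)=\delta^{11}c(\delta^{-1}).
\end{equation}
If $c(\delta)=0$, then also $\delta^3-\delta-1=0$, so $\delta^2+\delta=0$, which is false. For $n=1,\dots,5$ the difference $c(\delta)-\delta^n$ is, up to sign,
$$(\delta-1)(\delta+1)^2,\quad \delta^3-1,\quad \delta^2-1,\quad(\delta-1)(\delta^3-\delta-1),\quad(\delta^2-1)(\delta^3-1),$$
and none of these vanishes. By \eqref{close}, replacing $\delta$ by $\delta^{-1}$ exchanges the cases $n$ and $11-n$.
\end{proof}

\begin{theorem}\label{rat}
For every $p$ there is a blow-up of $\IP^2$ at ten distinct points over $\overline{\IF}_p$ with an automorphism of dynamical degree $\lambda_{10}$.
\end{theorem}
\begin{proof}
Let $C$ be the cubic parametrized by $\gamma(t)=(1:t:t^3-t^2)$. Three points of its smooth locus form a line section exactly when their parameters add up to $1$. Take $\delta$ as in Lemma \ref{delta}, put $d=\delta(\delta^2+\delta+1)$ and
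$$t_1=c(\delta)/d,\quad t_2=\delta^3/d,\quad t_3=\delta/d,\quad t_j=\delta^{j-11}t_1\quad(4\le j\le 11).$$
By the lemma the points $o_j=\gamma(t_j)$, $1\le j\le10$, are distinct, and $o_{11}=o_1$. Substitution, using \eqref{close} for $i=3$, gives
$$t_1+t_2+t_3=2-\delta^{-1},\qquad 1-\delta+\delta t_i=t_{i+1}\quad(i=1,2,3).$$
In particular $o_1,o_2,o_3$ are not collinear.

Conics restrict to $C$ as the span of $t^6-2t^5,t^4,t^3,t^2,t,1$. After division by $(t-t_1)(t-t_2)(t-t_3)$, those through $o_1,o_2,o_3$ give the span of $t^3-\delta^{-1}t^2,t,1$. So there is a quadratic transformation $f$ with base points $o_1,o_2,o_3$ such that $f(\gamma(t))=\gamma(\delta t)$.

The side of the triangle $o_1o_2o_3$ opposite to $o_i$ meets $C$ residually at the parameter $\delta^{-1}-1+t_i$, so $f$ contracts it to $o_{i+1}$. Thus the base points of $f^{-1}$ are $o_2,o_3,o_4$. For $4\le j\le10$ we have $f(o_j)=o_{j+1}$. This is not a base point of $f^{-1}$, so $f$ is a local isomorphism at $o_j$. Hence $f$ lifts to an automorphism of the blow-up at $o_1,\dots,o_{10}$.

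In the standard basis $h,e_1,\dots,e_{10}$ of the Picard group, $f_*$ is the reflection in $h-e_1-e_2-e_3$ followed by the cyclic shift of the $e_j$. This is a Coxeter element of $W(E_{10})$, with characteristic polynomial $(x-1)S(x)$ \cite{Mc1}.
\end{proof}

\section{Abelian surfaces}
Translations act trivially on cohomology, so we consider an automorphism $f$ of an abelian surface $A$ fixing the origin. Its characteristic polynomial on $H^1(A,\IQ_\ell)$ has the form
$$q(x)=x^4+ax^3+bx^2+cx+1\in\IZ[x].$$
On $H^2=\bigwedge^2H^1$ the characteristic polynomial is $x^3r(x+x^{-1})$, where
$$r(y)=(y^2-4)(y-b)+acy-a^2-c^2$$
is the resolvent cubic of $q$. The spectral radius on $H^2$ equals $\lambda(f)$ by \cite{ES}. We have $r(2)=-(a-c)^2$ and $r(-2)=-(a+c)^2$; these are the conditions found by Reschke for complex tori \cite{Re}.

\begin{lemma}\label{list}
If $1<\lambda(f)<\lambda_4$ then, after replacing $f$ by one of $\pm f^{\pm1}$, either $q=q_0$ and $\lambda(f)=\lambda_6$, or $q=q_1$ and $\lambda(f)=\mu$.
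\end{lemma}
\begin{proof}
The smallest Salem number of degree $4$ is $\lambda_4$, and reciprocal quadratic units $>1$ are larger. So $\lambda(f)$ has degree $6$. Then $r$ is irreducible, with two roots $u,v\in(-2,2)$ and a root $t$ such that
$$2<t<t_0=\lambda_4+\lambda_4^{-1}=(1+\sqrt{13})/2 .$$
The integers $m=|a-c|$ and $n=|a+c|$ are positive and have the same parity, and
$$m^2=(t-2)(2-u)(2-v)<5,\qquad m^2n^2=(t^2-4)(4-u^2)(4-v^2)<21.$$
This leaves three cases. The bound on $b$ in the last column follows from $r(t_0)>0$.
$$
\begin{array}{c|l|l}
(m,n) & r(y) & \\ \hline
(1,1) & (y^2-4)(y-b)-1 & b\le1\\
(1,3) & (y^2-4)(y-b)+2y-5 & b\le1\\
(2,2) & (y^2-4)(y-b)-4 & b\le-1
\end{array}
$$
On $(-2,2)$ the value $r(y)$ increases with $b$. In the second case this gives $r(y)\le y^3-y^2-2y-1$. In the third case, and in the first one with $b\le-1$, it gives $r(y)\le y^3+y^2-4y-5$. These two cubics have discriminants $-31$ and $-23$ and are negative at $2$. So they are negative on $(-2,2)$, which contradicts $r(u)=0$. Hence $(m,n)=(1,1)$ and $b\in\{0,1\}$. Then one of $a,c$ is $0$ and the other is $\pm1$, and the statement follows.
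\end{proof}

\begin{theorem}\label{ab}
In characteristic $p$, the number $\lambda_6$ (resp.\ $\mu$) is the dynamical degree of an automorphism of an abelian surface if and only if $q_0$ (resp.\ $q_1$) has no root in $\IQ_p$. The number $\lambda_4$ occurs for every $p$, and no other number in $(1,\lambda_4]$ occurs.
\end{theorem}
\begin{proof}
The polynomials $q_i$ have no real root and have irreducible resolvent cubics, so $F=\IQ[x]/(q_i)$ is a totally imaginary quartic field. Let $B$ be the quaternion algebra over $\IQ$ ramified at $p$ and $\infty$. The field $F$ embeds in $M_2(B)$ exactly when it splits $B$, that is, when all factors of $q_i$ over $\IQ_p$ have even degree. This means that $q_i$ has no root in $\IQ_p$.

If $\lambda(f)$ is $\lambda_6$ or $\mu$, then $A$ has Picard number $6$. So $A$ is supersingular and $\End(A)\otimes\IQ\cong M_2(B)$. By Lemma \ref{list} this algebra contains the corresponding field $F$. Conversely, if $F\subset M_2(B)$, then $\IZ[x]/(q_i)$ lies in a maximal order. That order is the endomorphism ring of a supersingular abelian surface over $\overline{\IF}_p$ by \cite[Theorem 3.13]{Wa}. The unit $x$ is an automorphism with characteristic polynomial $q_i$.

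Finally, for every $p$ there is an elliptic curve $E$ over $\overline{\IF}_p$ with an automorphism $\omega$ of order $3$ fixing the origin. The companion matrix of $x^2+x-\omega$ is an automorphism of $E\times E$ with $q=x^4+2x^3+2x^2+x+1$. Here $r=(y-1)(y^2-y-3)$, so the dynamical degree is $\lambda_4$. The last assertion is Lemma \ref{list}.
\end{proof}

\begin{example}
For $p=2,3,5,7,11$ we find $\lambda_{\rm ab}(p)=\lambda_6,\mu,\mu,\lambda_6,\lambda_4$ respectively. The polynomials $q_0,q_1$ have Galois group $S_4$ and discriminants $229$ and $257$, so their splitting fields are linearly disjoint. By Chebotarev's theorem, the minimum is $\lambda_6$, $\mu$, $\lambda_4$ for sets of primes of densities $3/8$, $15/64$, $25/64$.
\end{example}

\section{Enriques surfaces}
Here we only have an ineffective statement. The prime $2$ is an exception to it by \cite{MMV}, and we do not know whether there are others.

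\begin{pro}\label{enr}
For all but finitely many primes $p$ we have $\lambda_{\rm Enr}(p)=\tau_8$.
\end{pro}
\begin{proof}
Over $\IC$ the minimum is $\tau_8$ by \cite{OY}. The characteristic polynomial of an automorphism on $H^2$ is locally constant in smooth projective families. Spreading out a complex example therefore gives $\lambda_{\rm Enr}(p)\le\tau_8$ for almost all $p$.

The Weyl group $W$ of $U\oplus E_8$ has finite covolume in hyperbolic $9$-space, and no closed geodesic stays in a small neighborhood of a cusp. So there is a compact set $\Omega$ such that the axis of every hyperbolic element of $W$ meets $W\Omega$.

Let $f$ be an automorphism of an Enriques surface $Y$ with $1<\lambda(f)<\tau_8$. It acts on ${\rm Num}(Y)\cong U\oplus E_8$ as a hyperbolic element of $W$, and its axis lies in the nef cone. Choose a point $v\in W\Omega$ on the axis. The nef cone is a union of closed chambers of $W$; take one of them which contains $v$. Its Weyl vector $h$ is an ample class whose square does not depend on $Y$. The distance from $h$ to $v$ is bounded, because only finitely many chambers meet $\Omega$. Since $f$ moves $v$ by less than $\log\tau_8$, the number $h\cdot f^*h$ is bounded by an absolute constant.

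Polarized smooth surfaces with a given Hilbert polynomial form a bounded family \cite{MaMu}, and the graph of $f$ in $Y\times Y$ has one of finitely many Hilbert polynomials. So the triples $(Y,h,f)$ obtained in this way, in all odd characteristics, occur in a family of finite type over $\IZ[1/2]$ all of whose members satisfy $1<\lambda(f)<\tau_8$. This family has no point of characteristic zero, so it lies over finitely many primes.
\end{proof}

\end{document}
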